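\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{Light at a band edge makes excitons condense in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a two-dimensional electron-hole gas coupled to a three-dimensional photon
continuum can have true long-range order at finite temperature when its chemical potential
lies at the lower edge of the continuum. The proof, for a lattice model with equal carrier
masses, keeps all fluctuations and allows Coulomb interactions of any strength. It applies
whenever a mean-field treatment of the light predicts order and the optical lengths are
large enough. The accompanying light is coherent to all orders, although no photon mode has
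gain. If the chemical potential lies any fixed distance below the edge, there is no
condensation, however strong the coupling.
\end{abstract}

\maketitle

A gas of bosons or fermion pairs is condensed when the correlation between the creation of
a boson, or pair, at one point and its removal at another survives at infinite separation
\cite{Yang}. In two dimensions (2D), thermal fluctuations destroy this long-range order if
the particles move by short hops \cite{Hohenberg}. Hopping of long range can restore it.
The classical proofs of this fact rest on correlation inequalities \cite{Dyson,Kunz} or on
reflection positivity \cite{FILS}, which is also the basis of recent work on long-range
lattice permutations \cite{Klippel}. For quantum lattice gases, reflection positivity
requires particle-hole symmetry. A recent proof of condensation at finite temperature away
from that setting concerns dilute hard spheres in three dimensions (3D) \cite{OpenAI}.

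Excitons have long been expected to condense, as bosons at low density and as BCS pairs at
high density \cite{Keldysh,Comte}. Their coupling to light favors order. A single photon
mode produces a transition for which mean-field theory is exact \cite{Hepp,Eastham}. In a
planar cavity, however, the photons are themselves 2D, and the polariton condensate
\cite{Kasprzak} is of the Kosterlitz-Thouless type \cite{Keeling}. The situation is less
clear when the excitons are confined to a quantum well (QW) and the photons are not.

Fern\'andez-Rossier, Tejedor and Merlin \cite{FTM} argued that a condensate in a QW emits a
Glauber coherent state, and that the exciton-photon coupling allows it to exist at finite
temperature. For the first claim they replaced the electric dipole by its mean value. For
the second they argued that the coupling removes the divergence in Hohenberg's inequality,
which lifts an obstruction but does not establish order. Their Hamiltonian also retains only
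photons of zero in-plane momentum, so that the induced interaction has infinite range.
Fluctuations of the emitted light were later studied in the Bogoliubov approximation
\cite{Ye}. The closest work to ours is that of Glazov and \.Imamo\u{g}lu \cite{Glazov}, who
predict long-range order in a 2D excitonic insulator coupled to the 3D electromagnetic
field, on the basis of a BCS ansatz and its linearized fluctuations. Order induced by a
bosonic bath has also been found in simulations of quantum chains \cite{Weber,Ribeiro}. We
know of no proof that light makes an interacting 2D exciton gas condense once photons of
all in-plane momenta are kept.

In this letter, we give such a proof for a QW in thermal equilibrium with a photon band. We
show that: (i) the photons have long-range order if and only if the excitons do, and the
light is then coherent to all orders; (ii) condensation does occur at finite temperature,
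under an explicit condition, when the chemical potential $\mu$ is at the photonic band edge;
(iii) it never occurs when $\mu$ is a fixed distance below the edge. Point (ii) is the main
result. Its proof uses neither reflection positivity nor an expansion about a mean-field
state. Point (iii) shows that optical activity alone does not circumvent Hohenberg's theorem.

We consider a QW parallel to a mirror, in a medium where photons have a band with a quadratic
minimum, as in a photonic crystal \cite{John}. We keep one circular polarization and the
corresponding species of electrons and holes. The QW is a periodic square lattice of side
$L$, a power of two. Photons live on copies of this lattice at heights $z=1,\dots,N_z$, and
their field vanishes at $z=0$ (the mirror) and at $z=N_z+1$. The QW is at $z=R$. We set
$\hbar$, $k_B$ and the lattice constant to one, and measure energies from $\mu$ for photons
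and from $\mu/2$ for each carrier. The Hamiltonian is $H=H_X+H_L+H_{XL}$, with
\begin{align}
H_X&=\sum_{x,y}\mathcal T_{xy}\,(c^\dagger_xc_y+d^\dagger_xd_y)
+\frac12\sum_{x,y}V_{xy}\,q_xq_y ,\\
H_L&=\sum_{u,v}h_{uv}\,b^\dagger_ub_v ,\qquad h=\delta-t\nabla^2,\\
H_{XL}&=-g\sum_x\big(P^\dagger_x\,b_{x,R}+b^\dagger_{x,R}\,P_x\big).
\end{align}
Here $P^\dagger_x=c^\dagger_xd^\dagger_x$ creates an electron-hole pair,
$q_x=c^\dagger_xc_x-d^\dagger_xd_x$ is the charge, $\nabla^2$ is the 3D lattice Laplacian,
and $t,g>0$. The matrices $\mathcal T$ and $V$ are real, symmetric and translation
invariant. We require $V$ to be positive semidefinite, as the Coulomb interaction is, but
put no restriction on its strength or range. The use of one matrix $\mathcal T$ for both
carriers means that their masses are equal. The coupling is in the rotating wave
approximation, so the number of electrons plus photons is conserved.

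The parameter $\delta$ is the distance from $\mu$ up to the band edge. We let
$N_z\to\infty$ first and then $L\to\infty$, at fixed temperature $T=1/\beta>0$. For
$\delta<0$ the partition function diverges, so we take $\delta\ge0$. Every photon mode then
has energy at least $\mu$, and detailed balance excludes gain at all photon frequencies. In
this sense there is no population inversion \cite{Bernard}.

Condensation is measured by
\begin{equation}
\D=(M^\dagger,M),\qquad M=L^{-2}\sum_xP_x,\qquad
(A,A')=\frac1\beta\int_0^\beta\langle A(\tau)A'\rangle\,d\tau ,
\end{equation}
where $\tau$ is imaginary time. Since $\langle M^\dagger(\tau)M\rangle$ is convex in $\tau$
and $\|[M,M^\dagger]\|\le L^{-2}$, we have $\langle M^\dagger M\rangle\ge\D-1/(2L^2)$. A
nonzero limit of $\D$ therefore implies off-diagonal long-range order. To select a phase, we
shall sometimes add to $H_X$ a seed $-\nu\sum_x(P_x+P^\dagger_x)$ with $0\le\nu\le2/L$.

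Our criterion for order involves the static photon-mediated coupling $\lambda=g^2R/t$, the
optical length $D=(R^2+\beta t)^{1/2}$, and the mean-field gain in free energy per site,
\begin{equation}
\Delta=\liminf_{L\to\infty}\ \max_{f\ge0}\Big[p(f)-p(0)-\frac{f^2}{\lambda}\Big],\qquad
p(f)=\frac1{\beta L^2}\ln\Tr e^{-\beta[H_X-f\sum_x(P_x+P_x^\dagger)]}.
\label{gain}
\end{equation}
The function $p$ refers to the QW alone, without seed and with its Coulomb interaction
treated exactly. As $\|P_x+P_x^\dagger\|=1$, we have $|p'|\le1$. Hence the maximum is reached
at some $f\le\lambda$, and $\sigma=\Delta/\lambda\le1/4$. The precise form of (ii) is as
follows. {\em There is a numerical constant $C_0$ such that, if $\Delta>0$ and
\begin{equation}
\beta\lambda R^2\ \ge\ C_0\,\sigma^{-8}\,(D/R)^7,
\label{cond}
\end{equation}
then for $0\le\delta\le t/L^2$ and $0\le\nu\le2/L$, and in particular for $\delta=\nu=0$,}
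\begin{equation}
\liminf_{L\to\infty}\D^{1/2}\ \ge\ \frac{\sigma^2R^2}{800\,D^2}.
\label{main}
\end{equation}

All three proofs start by eliminating the photons exactly. Let $\xi$ and $\eta$ denote
points $(x,\tau)$ of the QW, with $\tau$ taken modulo $\beta$. Let $\int d\xi$ include the sum
over sites, and let $\mathsf T$ denote time ordering. Expanding in $H_{XL}$ and using Wick's
theorem gives $\Tr e^{-\beta H}=F[h]\,Z[G]$, where $F[h]=\det(1-e^{-\beta h})^{-1}$ and
\begin{align}
Z[G]&=\sum_{N\ge0}\frac1{N!}\int\prod_{i=1}^Nd\xi_i\,d\eta_i\,G(\xi_i,\eta_i)\;\Phi ,
\qquad
\Phi=\Tr\mathsf T\Big[e^{-\beta H_X}\prod_{i=1}^NP^\dagger(\xi_i)P(\eta_i)\Big],
\label{series}\\
G(\xi,\eta)&=G(x-x',\tau)=g^2\sum_{w\ge0}
\langle x,R|\,e^{-(\tau+w\beta)h}\,|x',R\rangle .
\label{kernel}
\end{align}
Here $x$ and $x'$ are the sites of $\xi$ and $\eta$, and $\tau\in(0,\beta)$ is their time
difference. Each factor $G$ is a photon line from $\eta$ to $\xi$. Correlations of the $P$'s
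in the full Gibbs state are obtained by inserting them in $\Phi$. We shall often use the bound
\begin{equation}
\Big|\Tr\mathsf T\Big[e^{-\beta X}\prod_iO_i(\tau_i)\Big]\Big|\le\Tr e^{-\beta\Rea X}
\qquad\text{if all }\|O_i\|\le1,
\label{holder}
\end{equation}
where $\Rea X=(X+X^\dagger)/2$. It follows from H\"older's inequality and the Schatten-norm
bound $\|e^{A}\|_p\le\|e^{\Rea A}\|_p$ \cite{Bhatia}. When $X$ contains photons and is not
Hermitian, the latter is applied in each finite-dimensional sector of the conserved number.

Eq.~(\ref{holder}) shows that the series converges and is continuous in the norm
$\|G\|=\int d\xi\,d\eta\,|G|$. The limit $N_z\to\infty$ can thus be taken directly in $G$.
The propagator normal to the QW, at time $s/t$, becomes that of a random walk absorbed at
the mirror,
\begin{equation}
r_{zz'}(s)=\frac2\pi\int_0^\pi\sin qz\,\sin qz'\;e^{-2s(1-\cos q)}dq>0,\qquad
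\int_0^\infty r_{zz'}(s)\,ds=\min(z,z').
\label{r}
\end{equation}
It is at most 1, and is $O(s^{-3/2})$ at large $s$. The function $r=r_{RR}$ is decreasing.
From $4q^2/\pi^2\le2(1-\cos q)\le q^2$ we get $r(s)\le s^{-1/2}$. Keeping only
$q\le s^{-1/2}$ in the integral, we also get $r(s)\ge cR^2s^{-3/2}$ for $s\ge R^2$. The
letters $c$ and $C$ stand for positive constants that do not depend on $L$.

Let us first discuss the light. Fix a height $z$, and let $B=L^{-2}\sum_xb_{x,z}$ be the
amplitude of the field at zero in-plane momentum. Wick's theorem gives, for complex $u$,
\begin{equation}
\big\langle e^{\bar uB^\dagger}e^{uB}\big\rangle=e^{|u|^2n_0}
\Big\langle\mathsf T\exp\int_0^\beta\big[\bar u\,a(\tau)M^\dagger(\tau)
+u\,a(\beta-\tau)M(\tau)\big]d\tau\Big\rangle ,
\label{gen}
\end{equation}
where $a(\tau)=g\sum_{w\ge0}e^{-\delta(\tau+w\beta)}r_{zR}(t\tau+tw\beta)$, and
$n_0=O(L^{-2})$ is the value of $\langle B^\dagger B\rangle$ at $g=0$. The average on the
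right includes the action of the light back on the QW. By Eq.~(\ref{r}), $a(\tau)$ lies
between two positive constants, uniformly for $\delta$ in a bounded interval. Moreover
$\langle\mathsf TA^\dagger(\tau)A(\tau')\rangle\ge0$ for any operator $A$. The term of order
$|u|^2$ therefore yields
\begin{equation}
c\,\D\ \le\ \langle B^\dagger B\rangle-n_0\ \le\ C\,\D .
\label{equiv}
\end{equation}
This is the equivalence between photon and exciton order.

To obtain coherence of higher order, we use the seed in the standard way \cite{LSY}. Write
$M=M_1+iM_2$ with $M_1$ and $M_2$ Hermitian. The partition function depends only on the
modulus of a complex seed, so $m=\langle M\rangle$ is real and lies in $[0,1/2]$.
Differentiating twice, along the seed and perpendicular to it, gives
\begin{equation}
\mathcal V\equiv\D-m^2=(M_1-m,M_1-m)+(M_2,M_2)
=\frac1{2\beta L^2}\Big(\frac{dm}{d\nu}+\frac m\nu\Big).
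\end{equation}
The mean of $\mathcal V$ over $1/L\le\nu\le2/L$ is at most $1/(2\beta L)$. Hence
$\mathcal V\le L^{-1/2}$ for all these seeds, except for a fraction $O(L^{-1/2})$ that we
discard.

Eq.~(\ref{gen}) now gives $\langle B\rangle=\alpha\equiv m\int_0^\beta a\,d\tau$ and
$\langle(B-\alpha)^\dagger(B-\alpha)\rangle\le n_0+C\mathcal V\to0$. Together with
Eq.~(\ref{holder}), it also bounds every moment of $B$ and $B^\dagger$ uniformly in $L$. By the
Schwarz inequality, we can then replace the rightmost $B$ in a normally ordered product by
$\alpha$, or the leftmost $B^\dagger$ by $\alpha$, with vanishing error. Repeating this step,
we get
\begin{equation}
\langle B^{\dagger j}B^k\rangle-\alpha^{j+k}\to0\qquad\text{for all }j,k.
\end{equation}
If $\D$ stays away from zero, so do $m$ and $\alpha$. Then
$\langle B^{\dagger j}B^j\rangle/\langle B^\dagger B\rangle^j\to1$ for every $j$, which is
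Glauber's criterion for full coherence \cite{Glauber}. This proves (i). At the band edge
$\alpha=gm\min(z,R)/t$, so the coherent field does not decay with distance above the QW.

We now turn to the existence of the condensate. The proof needs two properties of
Eq.~(\ref{series}). The first is
\begin{equation}
\Phi\ge0 ,
\label{pos}
\end{equation}
which has the same origin as the absence of a sign problem in the attractive Hubbard model
\cite{Hirsch,Lieb}. Let $f_x$ be spinless fermion operators, real in the occupation basis,
with parity operator $\Gamma$. Represent $c_x=\Gamma f_x\otimes1$ and $d_x=\Gamma\otimes f_x$,
so that $P_x^\dagger=f^\dagger_x\otimes f^\dagger_x$ and $P_x=f_x\otimes f_x$. Apply the
Trotter formula to $\Phi$ with time step $\epsilon$, and expand the seed factors in powers of
$\nu\ge0$. Write each Coulomb factor as the average of $\exp(i\sum_x\phi_xq_x)$ over a real
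Gaussian field of covariance $\epsilon V$. Every factor in the trace now has the form
$A\otimes\bar A$, where the bar denotes complex conjugation. So $\Phi$ is a limit of positive
combinations of numbers $|\Tr A_1A_2\cdots|^2$, which proves Eq.~(\ref{pos}).

The second property is a lower bound on the photon line that holds at every $\tau$:
\begin{equation}
G(x,\tau)\ \ge\ \frac{c_1\,\lambda R}{\beta\,(D^2+2|x|^2)^{3/2}},
\label{tail}
\end{equation}
for $\delta\le t/L^2$, $D\le L$ and $|x|^2\le2L^2$, with $c_1$ a numerical constant. To see
this, note that each in-plane direction contributes to Eq.~(\ref{kernel}) at least its
propagator on the infinite line. For $s\ge1$, using $\cos kj\ge1-k^2j^2/2$, this is
\begin{equation}
\frac1{2\pi}\int_{-\pi}^{\pi}\cos kj\;e^{-2s(1-\cos k)}dk\ \ge\
0.28\,s^{-1/2}\,(1-j^2/s).
\end{equation}
Put $\Lambda^2=D^2+2|x|^2\le5L^2$. At least $\Lambda^2/\beta t$ terms of Eq.~(\ref{kernel})
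have $s=t(\tau+w\beta)$ between $\Lambda^2$ and $3\Lambda^2$. For these terms
$e^{-\delta s/t}\ge e^{-15}$, and each is at least a numerical constant times
$g^2R^2\Lambda^{-5}$. Their sum gives Eq.~(\ref{tail}).

Following Dyson \cite{Dyson}, we extract from $G$ a hierarchy of block couplings. Let
$\rho=\sigma R/20$, and let $\ell_0$ be the largest power of two not exceeding
$\max(1,\rho)$, so that $\rho/2\le\ell_0\le D$. Divide the QW into nested square blocks of
side $\ell_n=2^n\ell_0$, ending with the whole QW. Let $K_n(\xi,\eta)$ equal $\kappa_n$ when
$\xi$ and $\eta$ are in the same block of level $n$, whatever their times, and zero otherwise.
Within such a block $D^2+2|x|^2\le5\cdot4^nD^2$. Hence Eq.~(\ref{tail}) gives
$G\ge\sum_nK_n$ if
\begin{equation}
\kappa_n=\frac{c_2\lambda R}{\beta D^3\,8^n},\qquad c_2=\frac{7c_1}{8\cdot5^{3/2}}.
\end{equation}
The dimensionless coupling of a block grows with its size:
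\begin{equation}
J_n\equiv\kappa_n\beta^2\ell_n^4=2^nJ_0,\qquad
J_0\ge c_2\,\beta\lambda R^2\,(\sigma/40)^4\,(R/D)^3 .
\label{J}
\end{equation}

By Eq.~(\ref{pos}), the terms of Eq.~(\ref{series}) define a probability distribution on sets
of photon lines. We denote its mean by $\E$. Give each line, independently, the label $n$ with
probability $K_n/G$, and no label with the remaining probability. For a block $A$ of level $n$,
let $N_A$ be the number of lines of label $n$ in $A$. Differentiating $Z$ with respect to the
value of $K_n$ on $A$ gives
\begin{equation}
\E\,N_A(N_A-1)\cdots(N_A-j+1)
=J_n^j\,\big\langle\mathsf T\,\overline{P^\dagger}_{\!A}^{\;j}\,\overline P_{\!A}^{\;j}\big\rangle
\le J_n^j ,
\label{fact}
\end{equation}
where the bar now denotes the average over the sites of $A$ and over $\tau$. The inequality
is Eq.~(\ref{holder}). Thus $(N_A/J_n)^{1/2}$ measures the modulus of the dipole of the block.
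We define $m_n$ as $\E(N_A/J_n)^{1/2}$, averaged over the blocks of level $n$. At the top
level $\E N_A/J_n=\D$, so that
\begin{equation}
\D^{1/2}\ge m_{\rm top}.
\label{top}
\end{equation}

The central step is to show that $m_n$ hardly decreases from one level to the next. Take a
block $A$ of level $n+1$, with sub-blocks $A_1,\dots,A_4$. Among its $N_A$ lines of label
$n+1$, let $e_i$ start in $A_i$, let $e_i'$ end in $A_i$, and let $n_i$ do both. The weight
$\Phi$ is symmetric in the starting points, and $K_{n+1}$ is constant on $A$. Hence, given
the endpoints of these lines and all other lines, {\em every pairing of starting points with
end points is equally likely}. The conditional mean of $n_i$ is $e_ie_i'/N_A$ when $N_A>0$.
The Jensen and Schwarz inequalities, with $\sum_ie_i=\sum_ie_i'=N_A$, give
\begin{equation}
\sum_i\E\sqrt{n_i}\ \le\ \E\sum_i\sqrt{e_ie_i'/N_A}\ \le\ \E\sqrt{N_A},
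\label{repair}
\end{equation}
where the middle sum is read as zero if $N_A=0$.

Next we compare $n_i$ with $N_{A_i}$. Both count lines that lie inside $A_i$, and they differ
only by the label. Given $S=n_i+N_{A_i}$, the number $n_i$ is binomial with parameter
$\pi_n=\kappa_{n+1}/(\kappa_n+\kappa_{n+1})$. The mean of $1/(n_i+1)$ is therefore at most
$1/[\pi_n(S+1)]$. By Jensen's inequality, the mean of $(n_i+1)^{1/2}$ is at least
$(\pi_nS)^{1/2}$, and that of $N_{A_i}^{1/2}$ is at most $[(1-\pi_n)S]^{1/2}$. It follows that
\begin{equation}
\E\sqrt{n_i}\ \ge\ \sqrt{\kappa_{n+1}/\kappa_n}\;\E\sqrt{N_{A_i}}-1 .
\end{equation}
We insert this in Eq.~(\ref{repair}) and divide by
$J_{n+1}^{1/2}=4\beta\ell_n^2\kappa_{n+1}^{1/2}$. The result is
\begin{equation}
m_{n+1}\ \ge\ m_n-\frac4{\sqrt{J_{n+1}}},\qquad\text{and hence}\qquad
m_{\rm top}\ \ge\ m_0-\frac{10}{\sqrt{J_0}}
\label{step}
\end{equation}
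for every $L$.

Expansions in bath lines are used in Monte Carlo work \cite{Weber}, and uniform pairings at a
single site appear in random path models \cite{Lees}. Here the retardation of the photons
allows lines to be paired anew throughout a block of any size. The recursion uses only
Eq.~(\ref{pos}) and $G\ge\sum_nK_n$. Its losses are summable for any tail $|x|^{-2-s}$ with
$0<s<2$.

It remains to bound $m_0$ from below. We first show that there are many photon lines. In the
Gibbs variational principle, take the thermal state of the QW in a pair field $f+\nu$, times
a displaced thermal state of the photons. Let the displacement rise linearly from zero at the
mirror to $f/g$ at $z=R$, and fall linearly to zero over the next $L$ layers. Its energy per
site of the QW is $f^2/\lambda+O(1/L)$. Since $|p'|\le1$ and $\nu\le2/L$, we get
$\ln(Z[G]/Z[0])\ge\beta L^2[\Delta-o(1)]$. On the other hand, $\ln Z$ is convex in $g$, so
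$\ln(Z[G]/Z[0])\le g\,\partial_g\ln Z=2\,\E N$, with $N$ the total number of lines. In
in-plane momentum space this reads
\begin{equation}
\frac\Delta2-o(1)\ \le\ \frac{\E N}{\beta L^2}
=\frac1{L^2}\sum_k\int_0^\beta\hat G(k,\tau)\,\hat C(k,\tau)\,d\tau .
\label{lines}
\end{equation}
Here $\hat C$ is the Fourier transform of $\langle P_x^\dagger(\tau)P_0\rangle$, which
satisfies $\hat C\ge0$ and $L^{-2}\sum_k\hat C\le1$. Also
$\hat G\le g^2\sum_wr(s)\,e^{-4s|k|^2/\pi^2}$, with $s=t(\tau+w\beta)$.

We split the right side of Eq.~(\ref{lines}) into three parts. The terms with $s<\rho^2$
contribute at most $(g^2/t)\int_0^{\rho^2}s^{-1/2}ds=2\lambda\rho/R$. The momenta with
$\max_i|k_i|>1/\rho$ contribute at most
$(g^2/t)\int_0^\infty s^{-1/2}e^{-4s/\pi^2\rho^2}ds\le3\lambda\rho/R$. In the remaining part,
the monotonicity of $r$ gives $\sum_wr(s)\le1/\rho+R/\beta t$. For the remaining momenta, the
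squared form factor of a block of side $\ell_0$ exceeds $1/2$. The sum
$L^{-2}\sum_k\int\hat C\,d\tau$ over them is thus at most $2\beta\D_0$, where
$\D_0=\E N_A/J_0$ for a block of level 0. Altogether,
\begin{equation}
\frac\Delta2-o(1)\le\frac{5\lambda\rho}R+2\lambda\Big(1+\frac{\beta t}{\rho R}\Big)\D_0
\le\frac\Delta4+\frac{40\lambda D^2}{\sigma R^2}\,\D_0 .
\end{equation}
For large $L$, this implies $\D_0\ge\sigma^2R^2/(200D^2)$.

To pass from $\D_0$ to $m_0$, put $X=N_A/J_0$ and use $\sqrt X\ge X/2$ for $X\le4$.
Eq.~(\ref{fact}) gives $\E\,N_A2^{N_A-1}\le J_0e^{J_0}$. The values $X>4$ therefore contribute
at most $2^{1-4J_0}e^{J_0}\le2J_0^{-1/2}$ to $\E X$, and $m_0\ge\D_0/2-J_0^{-1/2}$. With
Eqs.~(\ref{top}) and (\ref{step}), we arrive at
\begin{equation}
\D^{1/2}\ \ge\ \frac{\sigma^2R^2}{400D^2}-\frac{11}{\sqrt{J_0}} .
\end{equation}
By Eq.~(\ref{J}), condition (\ref{cond}) with $C_0=40^4\,8800^2/c_2$ makes the last term at
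most half of the first. This proves Eq.~(\ref{main}): {\em at the photonic band edge, a 2D
exciton gas satisfying Eq.~(\ref{cond}) is truly condensed at finite temperature.}

We next show that the band edge is essential. Let $\delta>0$ be fixed and $\nu=0$. We now
require the electron hopping to have finite range, but the masses may differ and $V$ may be
any real matrix. The precise form of (iii) is that, {\em for every $g$ and every $T>0$, there
are constants $C$ and $\eta_0>0$, independent of $L$ and $N_z$, such that}
\begin{equation}
|\langle P^\dagger_0P_y\rangle|\le C\,[\ln(3+|y|)]^{-\eta_0}.
\label{nogo}
\end{equation}
Here $|y|$ is the distance on the torus in the maximum norm. The usual proof by a complex
gauge transformation \cite{McBryan,Koma} does not apply directly, because it would twist the
thermal photons in all $N_z$ layers. We shall twist only those near the QW.

Let $\theta_x=\gamma\ln\ln(3+\min(|x|,|y|))$, with $\gamma>0$ small enough that
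$4t(e^\gamma-1)\le\delta/2$. On a bond $b$ of the QW, let $\rho_b$ be 3 plus the distance of
the bond from the origin. The difference of $\theta$ across $b$ obeys
$|\nabla_b\theta|\le\gamma/(\rho_b\ln\rho_b)$, and it vanishes beyond distance $|y|$. Write
$G[k]$ for the kernel (\ref{kernel}) with $h$ replaced by a matrix $k$. Write $Z_y$ for the
series (\ref{series}) with $P_0^\dagger P_y$ inserted. Conjugating the trace in $\Phi$ by
$\exp(\sum_x\theta_xc^\dagger_xc_x)$ gives
\begin{equation}
Z_y\big[G;H_X\big]=e^{\theta_0-\theta_y}\,Z_y\big[G[h^\theta];H_X^\theta\big].
\label{twist}
\end{equation}
In $H^\theta_X$ and $h^\theta$, the hopping of electrons and photons from $x'$ to $x$ is
multiplied by $e^{\theta_x-\theta_{x'}}$. Let $h'$ agree with $h^\theta$ on the copies of each
bond $b$ up to a height $z_b$, and with $h$ above. Let $h''=\Rea h'$.

We expand the right side of Eq.~(\ref{twist}) in powers of $G[h^\theta]-G[h']$. Each
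coefficient is $F[h']^{-1}$ times a time-ordered trace with the Hamiltonian built from
$H_X^\theta$, $h'$ and $H_{XL}$, so Eq.~(\ref{holder}) bounds it. In the resulting Hermitian
trace we replace $\Rea H_X^\theta$ by $H_X$, at the cost of the norm of their difference. We
then expand $Z[G[h'']]$ about $Z[G]$ in the same way. This gives
\begin{equation}
|\langle P_0^\dagger P_y\rangle|\le e^{\theta_0-\theta_y}\,\frac{F[h'']}{F[h']}\,
\exp\Big(\|G[h^\theta]-G[h']\|+\|G[h'']-G\|+\beta\|\Rea H^\theta_X-H_X\|\Big).
\label{chain}
\end{equation}
The Hermitian parts contain $\cosh(\theta_x-\theta_{x'})$, so the last norm is at most
$C\sum_b|\nabla_b\theta|^2$.

For the other terms, let $k_*$ be $h$ with its in-plane hopping increased to $te^\gamma$. For
every convex combination $k$ of our photon matrices, $e^{-\tau k}$ is bounded element by
element by $e^{-\tau k_*}$. The matrix $k_*$ has a gap of at least $\delta/2$. Hence
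$\varphi(u)=\sum_x\langle u|k_*^{-1}|x,R\rangle$ decays with the height of $u$ as
$Ce^{-\zeta z}$, for some $\zeta>0$. Duhamel's formula gives
$\|G[k_1]-G[k_2]\|\le\beta g^2\sum_{u,v}\varphi(u)|(k_1-k_2)_{uv}|\varphi(v)$, so that
\begin{equation}
\|G[h^\theta]-G[h']\|\le C\sum_b|\nabla_b\theta|\,e^{-2\zeta z_b},\qquad
\|G[h'']-G\|\le C\sum_b|\nabla_b\theta|^2 .
\end{equation}
The quantity $\ln F[k]=\sum_{w\ge1}w^{-1}\Tr e^{-w\beta k}$ is a sum over closed walks. The
twist in $h'$ multiplies a walk and its reverse by reciprocal positive factors, so
$F[h']\ge F[h]$. The elements of $(e^{\beta k}-1)^{-1}$ are at most
$(e^{\beta\delta/2}-1)^{-1}$. Differentiating $\ln F$ along the segment from $h$ to $h''$ then
gives $\ln(F[h'']/F[h])\le C\sum_bz_b|\nabla_b\theta|^2$.

We choose $z_b=\lceil\zeta^{-1}\ln\rho_b\rceil$. The sum
$\sum_b|\nabla_b\theta|e^{-2\zeta z_b}$ is then bounded, and
$\sum_bz_b|\nabla_b\theta|^2\le C\gamma^2\ln\ln(3+|y|)+C$. None of the constants depends on
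$\gamma$. Eq.~(\ref{chain}) gives Eq.~(\ref{nogo}) with $\eta_0=\gamma-C\gamma^2$, which is
positive for small $\gamma$. Consequently $\langle M^\dagger M\rangle$, $\D$ and, by
Eq.~(\ref{equiv}), $\langle B^\dagger B\rangle$ all vanish as $L\to\infty$. This proves (iii).

Let us finally discuss the temperatures at which Eq.~(\ref{cond}) holds. Optical lengths are
much longer than the lattice constant of the QW. We describe this by letting $R$ grow with
$H_X$, $\lambda$ and $t/R^2$ fixed, as in the Kac limit \cite{Lebowitz}. The right side of
Eq.~(\ref{cond}) then stays constant, while the left side grows as $R^2$. Therefore, {\em at
every temperature at which $\Delta>0$, there is true condensation for all sufficiently large
finite $R$.}

The condition $\Delta>0$ holds whenever $\lambda\chi>1$, where
$\chi=\liminf_{f\to0}\liminf_{L\to\infty}[p(f)-p(0)]/f^2$ is the pair susceptibility of the
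QW alone. If $\chi$ is infinite, any $\lambda>0$ suffices. An explicit sufficient condition
follows from the trial state $\prod_x(u+vP_x^\dagger)|0\rangle$, which has no Coulomb energy.
Let $\varepsilon=2\mathcal T_{xx}$, and let $e_0$ be a lower bound on the spectrum of
$\mathcal T$. Optimizing over $v$ and $f$, and using $V\ge0$ to bound $p(0)$ by its
free-fermion value, we find for $\lambda\ge|\varepsilon|$
\begin{equation}
\Delta\ \ge\ \frac{(\lambda-\varepsilon)^2}{4\lambda}-2T\ln\big(1+e^{-e_0/T}\big).
\end{equation}
For $e_0>0$ and $\lambda>\varepsilon$ this is positive at low $T$, for any Coulomb strength.

The equality of the masses enters the proof of (ii) only through Eq.~(\ref{pos}). That
inequality is immediate in the occupation basis if the excitons are modeled as hard-core
bosons $P_x$ with nonpositive hopping matrix elements and arbitrary density interactions.
Eq.~(\ref{main}) therefore holds for translation invariant models of this kind as well.

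Our results have limitations. The constant $C_0$ is far from optimal and gives no useful
estimate in kelvin. Condition (\ref{cond}) is not uniform as $T\to0$ at fixed $R$ and $t$, and
Eq.~(\ref{nogo}) is probably weaker than the true decay. We have treated equilibrium with a
scalar, number-conserving photon field. This does not cover the vector field of
Ref.~\cite{Glazov}. Nor does it cover the decay of a pumped gas into free space considered in
Ref.~\cite{FTM}, where photon modes exist below $\mu$ and there is no Gibbs state.

In summary, whether light can stabilize a 2D exciton condensate depends on the position of
the chemical potential relative to the photon continuum. Below the band edge it cannot. At the
edge, photons couple the dipoles with a $1/|x|^3$ tail, and we have proved that this produces
long-range order at finite temperature in an interacting electron-hole gas. The condensate is
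accompanied by a light field that is coherent to all orders without population inversion.

\begin{thebibliography}{99}

\bibitem{Yang} C. N. Yang, Rev. Mod. Phys. {\bf 34}, 694 (1962).

\bibitem{Hohenberg} P. C. Hohenberg, Phys. Rev. {\bf 158}, 383 (1967);
N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133 (1966).

\bibitem{Dyson} F. J. Dyson, Commun. Math. Phys. {\bf 12}, 91 (1969).

\bibitem{Kunz} H. Kunz and C.-E. Pfister, Commun. Math. Phys. {\bf 46}, 245 (1976).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon,
Commun. Math. Phys. {\bf 62}, 1 (1978).

\bibitem{Klippel} A. Klippel, L. Taggi, and W. Wu, arXiv:2609.29671.

\bibitem{OpenAI} OpenAI, {\it Bose-Einstein condensation at positive temperature in the
dilute hard-sphere gas}, preprint (2026), github.com/openai/math.

\bibitem{Keldysh} L. V. Keldysh and Yu. V. Kopaev, Sov. Phys. Solid State {\bf 6}, 2219 (1965).

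\bibitem{Comte} C. Comte and P. Nozi\`eres, J. Physique {\bf 43}, 1069 (1982).

\bibitem{Hepp} K. Hepp and E. H. Lieb, Ann. Phys. (N.Y.) {\bf 76}, 360 (1973).

\bibitem{Eastham} P. R. Eastham and P. B. Littlewood, Phys. Rev. B {\bf 64}, 235101 (2001).

\bibitem{Kasprzak} J. Kasprzak {\em et al.}, Nature {\bf 443}, 409 (2006).

\bibitem{Keeling} J. Keeling, P. R. Eastham, M. H. Szyma\'nska, and P. B. Littlewood,
Phys. Rev. Lett. {\bf 93}, 226403 (2004).

\bibitem{FTM} J. Fern\'andez-Rossier, C. Tejedor, and R. Merlin, {\it Exciton condensates in
semiconductor quantum wells emit coherent light}, arXiv preprint (June 1998);
Solid State Commun. {\bf 108}, 473 (1998).

\bibitem{Ye} J. Ye, T. Shi, L. Jiang, and C. P. Sun, arXiv:0802.1065.

\bibitem{Glazov} M. M. Glazov and A. \.Imamo\u{g}lu, arXiv:2512.14558.

\bibitem{Weber} M. Weber, D. J. Luitz, and F. F. Assaad,
Phys. Rev. Lett. {\bf 129}, 056402 (2022).

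\bibitem{Ribeiro} A. L. S. Ribeiro, P. McClarty, P. Ribeiro, and M. Weber, arXiv:2311.07683.

\bibitem{John} S. John and J. Wang, Phys. Rev. Lett. {\bf 64}, 2418 (1990).

\bibitem{Bernard} M. G. A. Bernard and G. Duraffourg, Phys. Status Solidi {\bf 1}, 699 (1961).

\bibitem{Bhatia} R. Bhatia, {\it Matrix Analysis} (Springer, New York, 1997), Sec.~IX.3.

\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason,
Phys. Rev. Lett. {\bf 94}, 080401 (2005).

\bibitem{Glauber} R. J. Glauber, Phys. Rev. {\bf 130}, 2529 (1963).

\bibitem{Hirsch} J. E. Hirsch, Phys. Rev. B {\bf 28}, 4059 (1983).

\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).

\bibitem{Lees} B. Lees and L. Taggi, Commun. Math. Phys. {\bf 376}, 487 (2020).

\bibitem{McBryan} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).

\bibitem{Koma} T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).

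\bibitem{Lebowitz} J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966).

\end{thebibliography}
\end{document}
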